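\documentclass[onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ent}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}_T}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Css}{C_{\mathrm{SS}}}

\begin{document}

\title{A Short Proof of the Capacity Bounds for\\
Linear Operator Channels over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear operator channels whose transfer matrix has an arbitrary
distribution are considered. Yang, Ho, Meng and Yang bounded the mutual
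information of such a channel from above and below in terms of row
spaces and ranks, and used the bounds to compare the Shannon capacity
$C$ with the subspace coding capacity $\Css$. A short proof of their
theorem is given. After one application of the chain rule, the two
bounds say that a conditional entropy lies between zero and the
logarithm of the number of possible values. No auxiliary channel or
convexity argument is needed, and the case of equality in the lower
bound is determined exactly. The same method gives their formula for
$\Css$ under a unique subspace degradation, and their Markov chain
conditions for $C=\Css$. For channels with a unique subspace
degradation, their necessary condition is completed to a necessary and
sufficient one.
\end{abstract}

\section{Introduction}

Let $\F$ be the field of order $q$, and let $T$, $M$ and $N$ be positive
integers. In a \emph{linear operator channel} (LOC), the sender chooses
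$X\in\F^{T\times M}$ and the receiver observes
\begin{equation*}
  Y=XH,
\end{equation*}
where the \emph{transfer matrix} $H\in\F^{M\times N}$ is random and
independent of $X$. A fresh copy of $H$ is drawn at each use of the
channel, and the two parties know only its distribution.

The model describes random linear network coding \cite{ho}: the columns
of $X$ are the packets sent, and the columns of $Y$ are the linear
combinations of them that arrive. Since the column space of $Y$ lies in
that of $X$, Koetter and Kschischang \cite{kk} proposed to carry
information in column spaces alone. One then wants to know the Shannon
capacity $C$, the best rate $\Css$ of subspace coding, and when the two
agree.

These questions were first answered for highly symmetric transfer
matrices. Silva \emph{et al.} \cite{skk} treated a uniform invertible
$H$, Jafari Siavoshani \emph{et al.} \cite{jafari} a uniform $H$, and
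N\'obrega \emph{et al.} \cite{nobrega} any $H$ that is uniform given its
rank. In all three cases $C=\Css$.

Yang, Ho, Meng and Yang \cite{yhmy} made no assumption on the
distribution of $H$. Their central result \cite[Theorem~2]{yhmy} bounds
$I(X;Y)$ on both sides for a class of inputs that contains an optimal
one, and the lower bound is exact for row-space-symmetric LOCs. To prove
it, they define an auxiliary symmetric channel and reach it from the
given channel in $\min\{T,M\}$ rounds of averaging, one for each input
rank. In every round they verify that the channels being averaged have
the same output entropy and the same conditional entropy, and apply the
convexity of mutual information. They then compute the mutual
information of the auxiliary channel by counting the subspaces that
contain a given one \cite[Appendix~B]{yhmy}. They also report that the
lower bound is achieved by the superposition codes of \cite{yangsup}.

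In this paper we work with the given channel throughout. We condition on
the row space of $Y$, and use a single elementary count twice. This
proves the theorem for all $T$, $M$, $N$, $q$ and all distributions of
$H$, and shows exactly when the lower bound is attained
(Theorem~\ref{thm:main}). The whole argument consists of
Lemmas~\ref{lem:count} and~\ref{lem:sym} and two displayed formulas.
Conditioning on the rank of $Y$ then gives the results of \cite{yhmy}
that compare $C$ with $\Css$ (Theorems~\ref{thm:sub}--\ref{thm:compare}).
We assume only linear algebra and the basic properties of entropy
\cite[Chapter~2]{ct}; no result of \cite{yhmy} is used in a proof.

Several ingredients are borrowed. The action of invertible matrices was
used in \cite{skk}, and the invariance of a general LOC under this action
is the basic tool of \cite{yhmy}. The entropy estimates behind the upper
bound are also those of \cite{yhmy}. Our proof of Theorem~\ref{thm:opt}
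follows the pattern of N\'obrega \emph{et al.} \cite{nobrega} and of
Blackburn and Claridge \cite[Section~5]{bc}, with row spaces in place of
ranks. Sections~\ref{sec:sub} and~\ref{sec:compare} shorten arguments of
\cite{yhmy}, from which we take the use of nested pairs of subspaces and
the splitting of the output entropy by rank. Our main contribution is
the direct proof of the lower bound, with its equality condition.

Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:cap}
proves the main theorem. Section~\ref{sec:sub} treats subspace coding,
Section~\ref{sec:compare} compares the two capacities, and
Section~\ref{sec:end} concludes.

\section{Preliminaries}
\label{sec:pre}

\subsection{Counting Matrices and Subspaces}

The column space and the row space of a matrix $\bX$ are written
$\spn{\bX}$ and $\spn{\bX^\top}$, and $b\le a$ means that $b$ is a
subspace of $a$. Let $\GL$ be the group of invertible $T\times T$
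matrices over $\F$. For $0\le s\le r$, a space of dimension $r$ contains
\begin{equation*}
  \chi^r_s\triangleq\prod_{i=0}^{s-1}(q^r-q^i)
\end{equation*}
ordered lists of $s$ independent vectors, and therefore
$\gb{r}{s}\triangleq\chi^r_s/\chi^s_s$ subspaces of dimension $s$.

\begin{lemma}\label{lem:count}
The following statements hold.
\begin{enumerate}
\item Let $a\le\F^T$ and $v\le\F^n$ have dimensions $r$ and $s\le r$.
Exactly $\chi^r_s$ matrices in $\F^{T\times n}$ have row space $v$ and
column space contained in $a$.
\item Two matrices $\bX,\bX'\in\F^{T\times n}$ have the same row space if
and only if $\bX'=\Phi\bX$ for some $\Phi\in\GL$.
\item If $b\le a$ and $b'\le a'$ are subspaces of $\F^T$ with
$\dim a=\dim a'$ and $\dim b=\dim b'$, then $\Phi a=a'$ and $\Phi b=b'$
for some $\Phi\in\GL$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Fix an $s\times n$ matrix $\mathbf D$ whose rows form a basis of $v$. The
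matrices with row space $v$ are the products $\mathbf{BD}$ in which
$\mathbf B$ has $s$ independent columns. The factor $\mathbf B$ is unique,
and $\spn{\mathbf{BD}}=\spn{\mathbf B}$. Choosing its columns in $a$
gives 1). Multiplication by $\Phi\in\GL$ preserves row spaces, and a
suitable $\Phi$ carries any independent list in $\F^T$ to any other of
the same length. Apply this to the columns of $\mathbf B$ to get 2), and
to a basis of $a$ that begins with a basis of $b$ to get 3).
\end{IEEEproof}

\subsection{Distributions and Transition Probabilities}

Entropy is denoted by $\ent$, and logarithms are binary. Bold letters
stand for fixed matrices. The transition probability of the LOC is
$P(\bY|\bX)=\Pr\{\bX H=\bY\}$, which vanishes unless
$\spn{\bY}\le\spn{\bX}$. We name the random row spaces and ranks
\begin{equation*}
  U=\spn{X^\top},\qquad V=\spn{Y^\top},\qquad R=\rk(X),\qquad S=\rk(Y),
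\end{equation*}
and put
\begin{equation}\label{eq:J}
  J\triangleq\E\log\chi^T_S-\E\log\chi^R_S
   =\E\log\gb{T}{S}-\E\log\gb{R}{S}.
\end{equation}
This is the quantity $J(\rk(X);\rk(Y))$ of \cite{yhmy}. The next two
definitions come from the same paper.

\begin{definition}
A random matrix is \emph{uniform-given-row-space} if matrices with a
common row space are equally likely.
\end{definition}

Each distribution $p_U$ on the subspaces of $\F^M$ of dimension at most
$T$ belongs to exactly one such input distribution.

\begin{definition}\label{def:rss}
A LOC is \emph{row-space-symmetric} if, on the pairs with
$\spn{\bY}\le\spn{\bX}$, the probability $P(\bY|\bX)$ is a function of
$\spn{\bX^\top}$ and $\spn{\bY^\top}$.
\end{definition}

To describe the case of equality, we need this property for one input
matrix at a time.

\begin{definition}
An input matrix $\bX$ is \emph{balanced} if, on the matrices $\bY$ with
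$\spn{\bY}\le\spn{\bX}$, the probability $P(\bY|\bX)$ is a function of
$\spn{\bY^\top}$.
\end{definition}

Every input matrix of a row-space-symmetric LOC is balanced.

\section{Capacity of Linear Operator Channels}
\label{sec:cap}

The Shannon capacity is $C=\max_{p_X}I(X;Y)$. We record the symmetry of
the channel, identify a sufficient class of inputs, and then prove the
bounds.

\subsection{Symmetry Properties}

\begin{lemma}\label{lem:sym}
Every LOC has the following properties.
\begin{enumerate}
\item The law of $V$ given $X=\bX$ depends only on $\spn{\bX^\top}$.
Hence $I(X;V)=I(U;V)$ and $I(X;S)=I(U;S)$ for every input, and $p_U$
determines the law of $(U,R,S,V)$.
\item If $X$ is uniform-given-row-space, then $(\Phi X,\Phi Y)$ has the
same law as $(X,Y)$ for each $\Phi\in\GL$, and $Y$ is
uniform-given-row-space.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part 1) holds because $V=H^\top U$ and $H$ is independent of $X$. In
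part 2), $\Phi X$ has the law of $X$ by Lemma~\ref{lem:count}-2), and it
is independent of $H$. So $(\Phi X,\Phi XH)$ has the law of $(X,XH)$. In
particular $p_Y(\Phi\bY)=p_Y(\bY)$ for all $\Phi$ and $\bY$, and
Lemma~\ref{lem:count}-2) gives the last assertion.
\end{IEEEproof}

\subsection{Optimal Input Distributions}

The next statement contains \cite[Theorem~1]{yhmy}. It is not needed for
the proof of Theorem~\ref{thm:main}, but it turns that theorem into a
pair of bounds on $C$.

\begin{theorem}\label{thm:opt}
Among all inputs with a given $p_U$, the uniform-given-row-space input
maximizes $I(X;Y)$. In particular, some uniform-given-row-space input
attains $C$.
\end{theorem}
\begin{IEEEproof}
Write $I(X;Y)=\ent(V)+\ent(Y|V)-\ent(Y|X)$. The law of $V$ is fixed by
$p_U$. So is $\ent(Y|X)$, by Lemma~\ref{lem:count}-2) and the equality
$\ent(\Phi\bX H)=\ent(\bX H)$ for $\Phi\in\GL$. The remaining term
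$\ent(Y|V)$ is largest when $Y$ is uniform-given-row-space, and
Lemma~\ref{lem:sym}-2) shows that this happens for the stated input.
\end{IEEEproof}

\subsection{Upper and Lower Bounds on $C$}

We now prove \cite[Theorem~2]{yhmy}, with the exact condition for
equality added.

\begin{theorem}\label{thm:main}
For every LOC and every uniform-given-row-space input,
\begin{equation}\label{eq:main}
  J+I(U;V)\;\le\;I(X;Y)\;\le\;J+I(U;V)+\E\log\chi^R_S .
\end{equation}
The lower bound is attained if and only if every input matrix of
positive probability is balanced. In particular, it is attained whenever
the LOC is row-space-symmetric.
\end{theorem}
\begin{IEEEproof}
Given $V$, the output $Y$ is uniform on the matrices with row space $V$,
by Lemma~\ref{lem:sym}-2). There are $\chi^T_S$ of these, by
Lemma~\ref{lem:count}-1) with $a=\F^T$. Since $V$ is a function of $Y$,
the chain rule and Lemma~\ref{lem:sym}-1) give
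\begin{align}
  I(X;Y)&=I(X;V)+\ent(Y|V)-\ent(Y|X,V)\notag\\
        &=I(U;V)+\E\log\chi^T_S-\ent(Y|X,V).\label{eq:exact}
\end{align}
Given both $X$ and $V$, the output has row space $V$ and column space
inside $\spn{X}$. There are $\chi^R_S$ such matrices, by
Lemma~\ref{lem:count}-1) with $a=\spn{X}$. Therefore
\begin{equation}\label{eq:range}
  0\le\ent(Y|X,V)\le\E\log\chi^R_S .
\end{equation}
Substituting \eqref{eq:range} into \eqref{eq:exact} and using
\eqref{eq:J} proves \eqref{eq:main}. The second inequality in
\eqref{eq:range} is an equality exactly when $Y$ is uniform on those
$\chi^R_S$ matrices for every value of $(X,V)$ of positive probability.
This says that every $\bX$ with $p_X(\bX)>0$ is balanced.
\end{IEEEproof}

By Theorems~\ref{thm:opt} and~\ref{thm:main},
\begin{equation}\label{eq:CL}
  C_L\triangleq\max_{p_U}\,[J+I(U;V)]\;\le\;C\;\le\;
  \max_{p_U}\,[J+I(U;V)+\E\log\chi^R_S],
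\end{equation}
and $C=C_L$ for a row-space-symmetric LOC.

\section{Subspace Coding Capacity of LOCs}
\label{sec:sub}

In subspace coding, the sender turns a subspace into a matrix by some
rule $P_{X|\spn{X}}$, and the receiver keeps only $\spn{Y}$. The resulting
channel from $\spn{X}$ to $\spn{Y}$ is called a \emph{subspace
degradation} \cite{yhmy}. Choosing the rule and the law of $\spn{X}$
amounts to choosing $p_X$, so the subspace coding capacity is
\begin{equation*}
  \Css\triangleq\max_{p_X}I(\spn{X};\spn{Y}).
\end{equation*}
By data processing, $\Css\le C$.

\subsection{Lower Bound on Subspace Coding Capacity}

The following formula is \cite[Theorem~3]{yhmy}.

\begin{theorem}\label{thm:sub}
For every LOC and every uniform-given-row-space input,
\begin{equation*}
  I(\spn{X};\spn{Y})=J+I(R;S).
\end{equation*}
Consequently $\Css\ge\max_{p_U}[J+I(R;S)]$.
\end{theorem}
\begin{IEEEproof}
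By Lemma~\ref{lem:sym}-2), the law of $(\spn{X},\spn{Y})$ is invariant
under $\GL$. With Lemma~\ref{lem:count}-3), this has three consequences.
The law of $S$ given $\spn{X}$ depends only on $R$. Given $S$, the space
$\spn{Y}$ is uniform on the $S$-dimensional subspaces of $\F^T$. Given
$\spn{X}$ and $S$, it is uniform on those of $\spn{X}$. Hence
\begin{align*}
  I(\spn{X};\spn{Y})
  &=I(\spn{X};S)+\ent(\spn{Y}|S)-\ent(\spn{Y}|\spn{X},S)\\
  &=I(R;S)+\E\log\gb{T}{S}-\E\log\gb{R}{S},
\end{align*}
which equals $I(R;S)+J$ by \eqref{eq:J}.
\end{IEEEproof}

\subsection{An Upper Bound and Unique Subspace Degradations}

A LOC has a \emph{unique subspace degradation} if all rules
$P_{X|\spn{X}}$ give the same channel, that is, if the law of
$\spn{\bX H}$ depends only on $\spn{\bX}$. One upper bound serves both
this class and the row-space-symmetric class. For the latter it gives
\cite[Lemma~12]{yhmy}.

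\begin{lemma}\label{lem:upper}
If a LOC is row-space-symmetric or has a unique subspace degradation,
then every input satisfies
\begin{equation*}
  I(\spn{X};\spn{Y})\le J+I(U;S).
\end{equation*}
If the subspace degradation is unique, then moreover the law of
$\rk(\bX H)$ depends only on $\rk(\bX)$, so that $I(U;S)=I(R;S)$.
\end{lemma}
\begin{IEEEproof}
Fix $\bX$ and subspaces $b,b'\le\spn{\bX}$ of equal dimension. By
Lemma~\ref{lem:count}-3), some $\Phi\in\GL$ satisfies
$\spn{\Phi\bX}=\spn{\bX}$ and $\Phi b=b'$. We claim that
\begin{equation*}
  \Pr\{\spn{\bX H}=b\}=\Pr\{\spn{\bX H}=b'\}.
\end{equation*}
If the subspace degradation is unique, both sides equal
$\Pr\{\spn{\Phi\bX H}=b'\}$. If the LOC is row-space-symmetric, use the
bijection $\bY\mapsto\Phi\bY$ from the matrices with column space $b$ to
those with column space $b'$. It preserves row spaces, and hence
$P(\cdot|\bX)$. So in both cases $\spn{Y}$, given $X$ and $S$, is uniform
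on $\gb{R}{S}$ subspaces. By data processing, the chain rule and
Lemma~\ref{lem:sym}-1),
\begin{align*}
  I(\spn{X};\spn{Y})\le I(X;\spn{Y})
  &=I(X;S)+\ent(\spn{Y}|S)-\ent(\spn{Y}|X,S)\\
  &\le I(U;S)+\E\log\gb{T}{S}-\E\log\gb{R}{S}=I(U;S)+J.
\end{align*}

For the last assertion, let $\rk(\bX)=\rk(\bX')$ and choose $\Phi\in\GL$
with $\spn{\Phi\bX}=\spn{\bX'}$. Then $\rk(\bX H)=\rk(\Phi\bX H)$, which
has the law of $\rk(\bX'H)$ when the subspace degradation is unique.
\end{IEEEproof}

The two bounds meet, and give \cite[Theorem~5]{yhmy}.

\begin{theorem}\label{thm:unique}
If a LOC has a unique subspace degradation, then
\begin{equation*}
  \Css=\max_{p_R}\,[J+I(R;S)].
\end{equation*}
The expression in brackets is a concave function of $p_R$ alone, and
$\Css$ is attained by an input for which $\spn{X}$ is uniform given its
dimension.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{lem:upper}, the channel from $R$ to $S$ does not depend on
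the input distribution. Hence $J$ is linear and $I(R;S)$ is concave in
$p_R$. The same lemma gives $I(\spn{X};\spn{Y})\le J+I(R;S)$ for every
input. By Theorem~\ref{thm:sub}, equality holds for any
uniform-given-row-space input with the same $p_R$. For such an input the
law of $\spn{X}$ is invariant under $\GL$, and so is uniform given the
dimension.
\end{IEEEproof}

\section{Shannon Capacity versus Subspace Coding Capacity}
\label{sec:compare}

Since $R$ is a function of $U$ and $S$ is a function of $V$, the chain
rule gives
\begin{equation}\label{eq:gaps}
  I(U;V)-I(U;S)=I(U;V|S),\qquad I(U;S)-I(R;S)=I(U;S|R).
\end{equation}
Thus $U\to S\to V$ is a Markov chain exactly when the first difference
vanishes, and $U\to R\to S\to V$ is a Markov chain exactly when both do.

\begin{theorem}\label{thm:compare}
Consider a LOC.
\begin{enumerate}
\item (Necessity) Suppose that $C=\Css$, and that the LOC is
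row-space-symmetric or has a unique subspace degradation. Then some
uniform-given-row-space input attains both $C$ and $C_L$, is supported on
balanced matrices, and makes $U\to S\to V$ a Markov chain. If the
subspace degradation is unique, this input makes $U\to R\to S\to V$ a
Markov chain.
\item (Sufficiency) Suppose that some uniform-given-row-space input
attains $C$, is supported on balanced matrices, and makes
$U\to R\to S\to V$ a Markov chain. Then $C=\Css$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For 1), apply Lemma~\ref{lem:upper} to an input that attains $\Css$. Then
pass to the uniform-given-row-space input with the same $p_U$, which
leaves the law of $(U,R,S,V)$ unchanged. For the new input,
\eqref{eq:gaps} and Theorem~\ref{thm:main} give
\begin{equation*}
  \Css\;\le\;J+I(U;S)\;\le\;J+I(U;V)\;\le\;I(X;Y)\;\le\;C.
\end{equation*}
As $C=\Css$, all four inequalities are equalities. So the input attains
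$C$, and by \eqref{eq:CL} it also attains $C_L$. The second equality is
the Markov chain $U\to S\to V$. By Theorem~\ref{thm:main}, the third says
that the input is supported on balanced matrices. If the subspace
degradation is unique, the second difference in \eqref{eq:gaps} also
vanishes, by Lemma~\ref{lem:upper}.

For 2), Theorem~\ref{thm:main}, \eqref{eq:gaps} and Theorem~\ref{thm:sub}
give $C=J+I(U;V)=J+I(R;S)\le\Css\le C$.
\end{IEEEproof}

For a row-space-symmetric LOC every input matrix is balanced, and
Theorem~\ref{thm:compare} becomes \cite[Theorem~7 and
Corollary~2]{yhmy}. For a LOC with a unique subspace degradation, part 1)
contains the necessary condition of \cite[Theorem~6]{yhmy}, and the two
parts together characterize the equality $C=\Css$. The Markov condition
alone does not.

\begin{example}
Let $T=M=N=1$, $H=1$ and $q>2$. The subspace degradation is unique. The
variables $U$, $R$, $S$ and $V$ determine one another, so they form a
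Markov chain for every input. However, no nonzero input matrix is
balanced, and $C=\log q>1=\Css$.
\end{example}

We can also recover the class with $C=\Css$ introduced in \cite{yhmy}.

\begin{example}
A LOC is \emph{rank-symmetric} if there is a function $\mu$ with
$P(\bY|\bX)=\mu(\rk(\bX),\rk(\bY))$ whenever $\spn{\bY}\le\spn{\bX}$. All
its input matrices are balanced. By Lemma~\ref{lem:count}-1),
$P_{V|U}(v|u)=\chi^r_s\,\mu(r,s)$ for $\dim u=r\ge s=\dim v$. Hence the
law of $S$ given $U$ depends only on $R$, and given $U$ and $S$ the space
$V$ is uniform on the $S$-dimensional subspaces of $\F^N$. So
$U\to R\to S\to V$ is a Markov chain for every input, and
Theorems~\ref{thm:opt} and~\ref{thm:compare} give $C=\Css$.
\end{example}

\section{Concluding Remarks}
\label{sec:end}

The two bounds of \cite{yhmy} are the two ends of the range of one
entropy, $\ent(Y|X,V)$, in the identity \eqref{eq:exact}. The upper bound
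is attained when the input and the output row space determine the output.
The lower bound is attained when they leave all admissible outputs equally
likely.

We have not revisited the structural results on degraded and
rank-symmetric LOCs in \cite[Theorems~8 and~9]{yhmy}, nor
\cite[Theorem~4]{yhmy} on optimal input ranks for large $T$. Nothing above
depends on them. The last of these asserts that $J+I(R;S)$ can be
maximized without using input ranks below the largest possible rank of
$H$, and it needs a further hypothesis. Indeed, if $H$ is the $M\times M$
identity matrix and $T\ge M$, then $J+I(R;S)=\E\log\gb{T}{R}+\ent(R)$. Its
only maximizer has $p_R(r)$ proportional to $\gb{T}{r}$, and so uses every
rank from $0$ to $M$.

\end{document}
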